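\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\GRS}{G_{\mathrm{RS}}(q)}
\newcommand{\e}{\mathrm{e}}

\title{Near-Optimal Scaling of Polar Codes on General Channels from Reed-Solomon Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-length behavior of polar codes built from the $q\times q$ Reed-Solomon
matrix of Mori and Tanaka is studied. Pfister and Urbanke proved that their scaling
exponent tends to the optimal value 2 on erasure channels, and asked about noisy
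channels. In this paper, the same is proved for the $q$-ary symmetric channel, and
for every $q$-ary source and channel whose symbols are multiplied once by known
random nonzero scalars. Moreover, for any $\pi,\rho>0$ with $\pi+2\rho<1$ and large
$q$, the codes of length $N$ have error probability at most $2^{-N^\pi}$ at a gap
$N^{-\rho}$ to the symmetric capacity, which is the tradeoff of optimal codes. Under
a mild nondegeneracy condition, matching upper and lower bounds determine the scaling
exponent as $2+(4\ln\kappa+o(1))/\ln q$ with $\kappa\approx1.6147$, whatever the
channel is. Finally, the random scalars are replaced by small Vandermonde matrices.
This gives, over every finite field including the binary one, explicit kernels which
attain the same tradeoff on all sources and channels simultaneously.
\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{olar} codes, invented by Ar{\i}kan~\cite{arikan}, achieve the
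symmetric capacity with complexity $O(N\log N)$ at blocklength $N$. Their error
probability at a fixed rate can be improved by using a larger matrix as the
kernel~\cite{ksu}. Mori and Tanaka~\cite{mt} proposed the $q\times q$ Reed-Solomon
matrix over $\F_q$ for this purpose, and showed that it gives error probability
$2^{-N^\pi}$ with $\pi\to1$ as $q\to\infty$.

A statement at a fixed rate does not tell how long a code must be in order to operate
near the capacity. This is measured by the scaling exponent $\mu$, for which the gap
to the capacity at a fixed error probability decays as $N^{-1/\mu}$. On channels of
positive dispersion, optimal codes have $\mu=2$~\cite{strassen}. More generally, error
probability $2^{-N^\pi}$ and gap $N^{-\rho}$ are jointly attainable if $\pi+2\rho<1$,
and are not if $\pi+2\rho>1$~\cite{altug}. For Ar{\i}kan's codes, $\mu$ is
finite~\cite{gx,hau} but is at least $3.579$~\cite{hau}.

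Pfister and Urbanke~\cite{pu} showed that the Reed-Solomon matrices have $\mu\to2$ on
the $q$-ary erasure channel, and left the extension to noisy $q$-ary and binary
channels as an open question. Fazeli et al.~\cite{fhmv} obtained $\mu\to2$ on the
binary erasure channel for random binary kernels; finding explicit ones is stated as
an open problem in~\cite{yfv}. For general channels, Guruswami et al.~\cite{gry}
obtained $\mu\to2$ for symmetric binary-input channels, and Wang and Duursma~\cite{wd}
obtained the whole region $\pi+2\rho<1$ for all discrete memoryless channels. These two
works use a separate kernel at every node of the recursion. It is found by a
channel-dependent search in~\cite{gry} and is drawn at random in~\cite{wd}. The recent
optimal scaling result for Reed-Muller codes~\cite{rm} again concerns the erasure
channel. To our knowledge, no explicit family of kernels has been shown to have
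$\mu\to2$ beyond erasure channels.

This paper makes three contributions. First, the Reed-Solomon matrices are shown to
attain the whole region $\pi+2\rho<1$ on every source with a multiplicative symmetry
which we call isotropy. The $q$-ary symmetric channel is isotropic, and a single layer
of random scalars makes any source or channel isotropic. Second, their scaling exponent
is determined up to $o(1/\ln q)$, and is found not to depend on the channel at this
precision. The constant which appears was predicted for the erasure channel by a
heuristic argument in~\cite{pu}. Third, explicit kernels are constructed over every
finite field, in particular over $\F_2$, which attain the same region on all sources
and channels. They involve no random scalars and do not depend on the channel.

The paper proceeds as follows. Section~\ref{sec:pre} fixes the notation, and
Section~\ref{sec:pol} recalls polarization and the Reed-Solomon matrix. In
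Section~\ref{sec:main}, the symmetry group of a source is defined and the main theorems
are stated. Section~\ref{sec:one} estimates the effect of one step of polarization.
The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:mu}
and~\ref{sec:explicit}, and Section~\ref{sec:sum} gives a summary.

\section{Preliminaries}\label{sec:pre}
Let $q$ be a prime power. We write $\log$ for the logarithm to the base $q$, and $\ln$
for the natural one. A $q$-ary source is a pair $W=(X,Y)$ of discrete random variables
with $X\in\F_q$. A channel is regarded as a source with uniform $X$. Continuous $Y$ is
handled by replacing sums with integrals. With $P(x\mid y)$ denoting the a posteriori
distribution, let $\iota:=-\log P(X\mid Y)$ and
\begin{align*}
H(W)&:=\E[\iota], & h(W)&:=\min\{H(W),1-H(W)\}, & V(W)&:=\mathrm{Var}[\iota],\\
\Pe(W)&:=1-\E\Bigl[\max_xP(x\mid Y)\Bigr], &
\tau(W)&:=\frac12\E\sum_x\Bigl|P(x\mid Y)-\frac1q\Bigr|.
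\end{align*}
The argument $W$ is omitted when it is clear. For a channel, $1-H$ is the symmetric
capacity. These quantities satisfy
\begin{align}
H&\le \Pe+\frac{2\sqrt{\Pe}}{\log_2q}\le3\sqrt{\Pe}, & \Pe&\le H\ln q,\label{eq:HP}\\
1-H&\le\Bigl(1+\frac1{\ln q}\Bigr)\tau, & \tau&\le\sqrt{(1-H)\ln q}.\label{eq:HT}
\end{align}
In~\eqref{eq:HP}, the first bound follows from Fano's inequality and the second from
$1-p\le-\ln p$. In~\eqref{eq:HT}, the first bound follows from
$p\log(qp)\le(1+1/\ln q)(p-1/q)$ for $1/q\le p\le1$, and the second from Pinsker's
inequality.

The letters $c$ and $C$ denote positive absolute constants which may change from line
to line. In all estimates, $q$ is assumed to exceed a suitable absolute constant. The
symbol $o(1)$ refers to $q\to\infty$ and is uniform over sources and indices. Let $Q$
be the tail function of the standard normal distribution, and let
\begin{equation*}
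g(z):=\sqrt{Q(z)(1-Q(z))},\qquad\kappa:=\int_{-\infty}^\infty g(z)\,dz\approx1.6147.
\end{equation*}
The following lemma is proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
For any source, $\xi:=\iota-H$ satisfies $\E|\xi|^3\le C$,
$V\le\E[\xi^2\e^{|\xi|}]\le Ch^{1/4}$, and $V\le H(1-H)+o(1)$.
\end{lemma}

\section{Polarization and the Reed-Solomon matrix}\label{sec:pol}
\subsection{Polarization process}
Let $G$ be an invertible $\ell\times\ell$ matrix. Take $\ell$ independent copies
$(X_j,Y_j)$ of $W$, and define $U_0^{\ell-1}$ by $X_0^{\ell-1}=U_0^{\ell-1}G$. We refer
to the $X_j$ as the inputs and to the $U_i$ as the outputs of $G$. The basic transform
of $W$ consists of the sources $W^{(i)}:=(U_i,(U_0^{i-1},Y_0^{\ell-1}))$ for
$0\le i<\ell$. The chain rule gives $\sum_iH(W^{(i)})=\ell H(W)$, and hence
\begin{equation}\label{eq:triv}
h(W^{(i)})\le\ell\,h(W).
\end{equation}
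Let $B_1,B_2,\dotsc$ be independent and uniform on $\{0,\dotsc,\ell-1\}$. Put
$W_n:=W^{(B_1)\cdots(B_n)}$ and $N:=\ell^n$. Then $H(W_n)$ is a martingale.

\subsection{Source and channel codes}
A polar code is specified by a set $\mathcal A\subseteq\{0,\dotsc,\ell-1\}^n$. Under
successive cancellation decoding, its block error probability is at most
\begin{equation*}
P(\mathcal A):=\sum_{(b_1,\dotsc,b_n)\in\mathcal A}\Pe(W^{(b_1)\cdots(b_n)}).
\end{equation*}
It compresses $X$ at rate $1-|\mathcal A|/N$ when the decoder knows $Y$. For a channel,
it is a code of rate $|\mathcal A|/N$, with the error probability averaged over the
frozen symbols as usual~\cite{arikan,mt}. For a fixed kernel, encoding and decoding take
$O(N\log N)$ operations. In both problems, the gap of the code is
$1-H(W)-|\mathcal A|/N$. Since $\E[1-H(W_n)]=1-H(W)$, the set $\mathcal A_\theta$ of the
indices with entropy less than $\theta$ satisfies
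\begin{equation}\label{eq:gap}
1-H(W)-\frac{|\mathcal A_\theta|}N\le\Pr(h(W_n)\ge\theta)+\theta,\qquad
P(\mathcal A_\theta)\le N\theta\ln q.
\end{equation}
As in~\cite{hau}, the scaling exponent refers to the design criterion $P(\mathcal A)$.
We fix $P_0\in(0,1)$ and let $\mathrm{gap}_n(W)$ be the least gap subject to
$P(\mathcal A)\le P_0$.

\subsection{Reed-Solomon matrix}
The Reed-Solomon matrix $\GRS$ of~\cite{mt} has rows indexed by $i=0,\dotsc,q-1$,
columns indexed by $a\in\F_q$, and entries $a^{q-1-i}$, where $0^0:=1$. Let
$\mathcal C_k$ be the span of the rows $k,\dotsc,q-1$. It is a maximum distance separable
(MDS) code of codimension $k$, so that it has no nonzero word of weight at most $k$.
Its dual $\mathcal C_k^\perp$ is an MDS code of codimension $q-k$~\cite{ms}. Knowing
$U_0^{k-1}$ is the same as knowing the coset $X_0^{q-1}+\mathcal C_k$.

\section{Symmetry of sources and main theorems}\label{sec:main}
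The centered a posteriori distribution of $W$ is the random function
$\Pi(d):=P(X+d\mid Y)$ on $\F_q$. Its law determines all the quantities of
Section~\ref{sec:pre}. It also determines the corresponding law for $W^{(i)}$. Indeed, if
$\Pi_0,\dotsc,\Pi_{\ell-1}$ belong to the $\ell$ copies and $F(v):=\prod_j\Pi_j(v_j)$,
then the centered a posteriori distribution of $W^{(i)}$ is
\begin{equation}\label{eq:de}
\Pi^{(i)}(d)=\frac{\sum_{u:\,u_0^{i-1}=0,\,u_i=d}F(uG)}{\sum_{u:\,u_0^{i-1}=0}F(uG)}.
\end{equation}
Two sources with the same law of $\Pi$ therefore need not be distinguished.

\begin{definition}[Isotropy]
Let $\Gamma(W)$ be the group of all $\gamma\in\F_q^\times$ for which
$d\mapsto\Pi(\gamma d)$ has the same law as $\Pi$. The source $W$ is called isotropic if
$\Gamma(W)=\F_q^\times$.
\end{definition}

The $q$-ary symmetric and erasure channels are isotropic. For any $W$, the
\emph{scrambled source} is $(AX,(Y,A))$, where $A$ is independent of $W$ and uniform on
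$\F_q^\times$. Its centered a posteriori distribution is $\Pi(d/A)$. Hence it is
isotropic and has the same $H$ and $V$ as $W$. If $W$ is already isotropic, scrambling
does not change the law of $\Pi$. In channel coding, scrambling means that each code
symbol is divided before transmission by an independent scalar known to both ends.

\begin{lemma}\label{lem:sym}
Let $M$ be a monomial matrix whose nonzero entries lie in $\Gamma(W)$. If $GM=\Theta G$
for a diagonal matrix $\Theta$, then $\Theta_{ii}\in\Gamma(W^{(i)})$ for every $i$. In
particular, $\Gamma(W)\subseteq\Gamma(W^{(i)})$ holds for any $G$.
\end{lemma}
\begin{IEEEproof}
The $\Pi_j$ are independent and identically distributed, and their law is invariant under
the entries of $M$. Thus $v\mapsto F(vM)$ has the same law as $F$. Since
$F(uGM)=F(u\Theta G)$, using this function in~\eqref{eq:de} gives
$\Pi^{(i)}(\Theta_{ii}d)$. The last claim is the case $M=\Theta=\gamma I$.
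\end{IEEEproof}

The main results are the following three theorems.

\begin{theorem}\label{thm:main}
There is $\epsilon_q=O(\ln\ln q/\ln q)$ such that, for all sufficiently large $q$, the
process defined by $\GRS$ from any isotropic source satisfies
\begin{equation*}
\Pr\bigl(h(W_n)\ge2^{-D}\bigr)\le\sqrt D\,N^{-1/2+\epsilon_q}
\end{equation*}
for all $n\ge0$ and $D\ge1$.
\end{theorem}

\begin{theorem}\label{thm:mu}
There are numbers $\mu_q^-$ and $\mu_q^+$, both of the form
$2+(4\ln\kappa+o(1))/\ln q$, such that the following holds for $\GRS$ with sufficiently
large $q$, any isotropic source $W$, and all sufficiently large $n$.
\begin{itemize}
\item It holds that $\mathrm{gap}_n(W)\le N^{-1/\mu_q^+}$.
\item If $V(W)\ge q^{-1/4}$, it also holds that $\mathrm{gap}_n(W)\ge N^{-1/\mu_q^-}$.
\end{itemize}
\end{theorem}

For large $q$, the condition on $V$ is met by the $q$-ary symmetric and erasure channels
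with a fixed parameter in $(0,1)$. It is also met by $\log_2q$ uses of a fixed
binary-input channel with $V>0$, for which the $q$-ary source has $V$ of order $1/\ln q$.

\begin{theorem}\label{thm:explicit}
For any prime power $q_0$ and any $\epsilon>0$, there is an explicit matrix $K$ over
$\F_{q_0}$, given in Section~\ref{sec:explicit}, such that the process defined by $K$ from
any $q_0$-ary source satisfies
\begin{equation*}
\Pr\bigl(h(W_n)\ge2^{-D}\bigr)\le\sqrt D\,N^{-1/2+\epsilon}
\end{equation*}
for all $n\ge0$ and $D\ge1$. Here entropies are taken to the base $q_0$.
\end{theorem}

\begin{corollary}\label{cor:codes}
Let $\pi,\rho>0$ satisfy $\pi+2\rho<1$. In the setting of Theorem~\ref{thm:main} or
Theorem~\ref{thm:explicit}, assume that $\epsilon_q$ or $\epsilon$, respectively, is less
than $(1-\pi-2\rho)/2$. Then, for all sufficiently large $n$, there is a polar code with
gap at most $N^{-\rho}$ and block error probability at most $2^{-N^\pi}$. For a finite
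source with rational probabilities, such a code can be constructed in time polynomial
in $N$.
\end{corollary}

The first claim follows from~\eqref{eq:gap} with $\theta=2^{-2N^\pi}$. The second is
proved in Appendix~\ref{app:con}.

\begin{remark}
Randomization of non-binary polar codes goes back to~\cite{sta}, where it is applied at
every step. Modifications placed only at the channel input appear in~\cite{chiu,kahraman}.
The point used here is that, by Lemma~\ref{lem:sym}, one layer of scalars behaves like
fresh independent scalars at every node of the recursion. For an MDS matrix, this is as
good as a random kernel.
\end{remark}

\section{One step of polarization}\label{sec:one}
In Sections~\ref{sec:one}--\ref{sec:mu}, the kernel is $\GRS$. Let $A$ be uniform on
$(\F_q^\times)^q$, and let $\circ$ denote the coordinatewise product.

\begin{lemma}\label{lem:mds}
If $\mathcal C\subseteq\F_q^q$ is a linear MDS code of codimension $k$ and $v\ne0$, then
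$\Pr(A\circ v\in\mathcal C)\le\e\,q^{-k}$.
\end{lemma}
\begin{IEEEproof}
The probability is zero if $v$ has weight at most $k$. Otherwise $k\le q-1$. Choose $k$
positions in the support of $v$ and fix $A$ outside them. At most one codeword agrees with
$A\circ v$ outside these positions. The probability is thus at most
$(q-1)^{-k}\le\e\,q^{-k}$.
\end{IEEEproof}

Let $J$ be the sum of $q$ independent copies of $\iota$. The next proposition shows that
$W^{(i)}$ is nearly noiseless when $J<i$ and nearly useless when $J>i+1$. Its two parts
are a random coding bound in the manner of~\cite{sf} and a hashing bound through the dual
code in the manner of~\cite{ds,th}. A similar pair of bounds is used for random kernels
in~\cite{gry,wd}.

\begin{proposition}\label{prop:one}
For any isotropic source, any $0\le i<q$ and any $t\ge0$,
\begin{align}
\Pe(W^{(i)})&\le\Pr(J>i-t)+\e\,q^{-t},\label{eq:good}\\
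\tau(W^{(i)})&\le\Pr(J<i+1+t)+q^{-t/2}.\label{eq:bad}
\end{align}
\end{proposition}
\begin{IEEEproof}
By isotropy, $W$ may be replaced by its scrambled version. The input of the kernel is then
$A\circ\mathbf X$, where $\mathbf X:=X_0^{q-1}$ and $A$ is known. Condition on
$Y_0^{q-1}$, and let $p$ be the conditional distribution of $\mathbf X$, so that
$J=-\log p(\mathbf X)$. It suffices to prove the bounds under this conditioning.

The list $\{x:p(x)\ge q^{t-i}\}$ has at most $q^{i-t}$ members, and contains $\mathbf X$
unless $J>i-t$. By Lemma~\ref{lem:mds}, the probability that a member $x\ne\mathbf X$
satisfies $A\circ(x-\mathbf X)\in\mathcal C_i$ is at most $\e\,q^{-t}$. Outside these two
events, $\mathbf X$ and hence $U_i$ are recovered from $U_0^{i-1}$. This
proves~\eqref{eq:good}.

Put $k:=i+1$. For a function $f$ on $\F_q^q$ and $u\in\F_q^k$, let $f_A(u)$ be the sum of
$f(x)$ over all $x$ for which the first $k$ outputs for the input $A\circ x$ equal $u$. Let
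$R$ be the operator which averages over the last coordinate of $u$. Then
$\tau(W^{(i)})=\frac12\E\|p_A-Rp_A\|_1$. Let $f$ be the restriction of $p$ to the set where
$p\le q^{-k-t}$. The remainder $p-f$ contributes at most its total mass, which is
$\Pr(J<k+t)$.

Let $\chi$ be a nontrivial additive character of $\F_q$ and
$\hat f(v):=\sum_xf(x)\chi(v\cdot x)$. The operator $R$ is an orthogonal projection which
fixes the constants. The Cauchy-Schwarz inequality and Parseval's identity on
$\F_q^q/\mathcal C_k$ therefore give
\begin{equation*}
\|f_A-Rf_A\|_1^2\le q^k\|f_A-Rf_A\|_2^2
\le\sum_{z\in\mathcal C_k^\perp\setminus\{0\}}|\hat f(A\circ z)|^2.
\end{equation*}
By Lemma~\ref{lem:mds} applied to $\mathcal C_k^\perp$, each $v\ne0$ occurs as an argument
in this sum with probability at most $\e\,q^{k-q}$. The expectation of the sum is thus at
most
\begin{equation*}
\e\,q^{k-q}\sum_v|\hat f(v)|^2=\e\,q^k\sum_xf(x)^2\le\e\,q^{-t}.
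\end{equation*}
Since $\sqrt\e/2<1$, this proves~\eqref{eq:bad}.
\end{IEEEproof}

Three estimates on the entropies of the $W^{(i)}$ will be needed. Put
\begin{equation*}
\Delta_i:=\bigl|i+\tfrac12-qH(W)\bigr|,\qquad\sigma:=1+\sqrt q\,h(W)^{1/8}.
\end{equation*}
Sums over $i$ are bounded below by means of
$\sum_i\varphi(\Delta_i)\le2\sum_{j=0}^q\varphi(j)$, which gives an upper estimate for any
nonincreasing $\varphi\ge0$.

\begin{lemma}\label{lem:tail}
For any isotropic source,
\begin{equation*}
h(W^{(i)})\le C\exp\bigl(-c\min\{\Delta_i^2/\sigma^2,\Delta_i\}\bigr)
\le C\exp\bigl(-c\Delta_i^2/(4q)\bigr).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:mom}, there is an absolute constant $C_1$ such that
$\E[\e^{\theta\xi}]\le1+\theta^2\E[\xi^2\e^{|\xi|}]\le\exp(C_1\theta^2h^{1/4})$ for
$|\theta|\le1$. The Chernoff bound with $|\theta|=\min\{1,s/(2C_1\sigma^2)\}$ yields
\begin{equation*}
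\Pr(|J-qH|\ge s)\le2\exp(-c\min\{s^2/\sigma^2,s\}).
\end{equation*}
We may assume $\Delta_i\ge2$. Take $t=\Delta_i/2$, and use~\eqref{eq:good} if $i+1/2>qH$
and~\eqref{eq:bad} otherwise. In each case the event concerning $J$ implies
$|J-qH|\ge\Delta_i/4$. The first inequality now follows from~\eqref{eq:HP}
and~\eqref{eq:HT}. The second holds since $\sigma\le2\sqrt q$ and $\Delta_i\le q$.
\end{IEEEproof}

\begin{lemma}\label{lem:deep}
For any source with $0<h\le q^{-10}$,
\begin{equation*}
\log\frac1{h(W^{(i)})}\ge\frac{1+\Delta_i}{16}\log\frac1h.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Suppose first that $H=h$, so that $\Delta_i\le i+1$. Estimate each $X_j$ from $Y_j$, and
correct up to $\lfloor i/2\rfloor$ errors in the known coset of $\mathcal C_i$. A failure
requires at least $(i+1)/2$ errors. Since $q\Pe\le h^{1/2}$ by~\eqref{eq:HP}, the union
bound gives $\Pe(W^{(i)})\le h^{(i+1)/4}$.

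Suppose next that $1-H=h$, so that $\Delta_i\le q-i$. Write $P(\cdot\mid y)$ as a mixture
in which the uniform distribution has weight $q\min_xP(x\mid y)$. The other component is
selected with overall probability at most $q\tau$. Revealing the selections does not
decrease $\tau(W^{(i)})$. If at least $i+1$ inputs are selected to be uniform, the coset
modulo the MDS code $\mathcal C_{i+1}$ is uniform, and so is $U_0^i$. Otherwise at least
$q-i$ inputs use the other component. Hence
$\tau(W^{(i)})\le(q^2\tau)^{q-i}\le h^{(q-i)/4}$ by~\eqref{eq:HT}.

In both cases $h(W^{(i)})\le3h^{\Delta_i/8}$. With $L:=\log(1/h)\ge10$, this
and~\eqref{eq:triv} show that $\log(1/h(W^{(i)}))$ is at least both $L\Delta_i/8-1$ and
$L-1$. The average of these two numbers is at least $(1+\Delta_i)L/16$.
\end{IEEEproof}

\begin{lemma}\label{lem:clt}
Let $W$ be isotropic with $V\ge q^{-1/4}$, and put $z_i:=(i-qH)/\sqrt{qV}$. Then
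\begin{equation*}
H(W^{(i)})=Q(z_i)+o(1),\qquad\Pe(W^{(i)})\le Q(z_i)+o(1).
\end{equation*}
Furthermore, $z_0\to-\infty$ and $z_{q-1}\to\infty$ uniformly as $q\to\infty$.
\end{lemma}
\begin{IEEEproof}
By the Berry-Esseen theorem and Lemma~\ref{lem:mom}, the distribution function of
$(J-qH)/\sqrt{qV}$ differs from the normal one by at most
$CV^{-3/2}q^{-1/2}\le Cq^{-1/8}$. Since $qV\to\infty$, Proposition~\ref{prop:one} with
$t=1$ gives $\Pe(W^{(i)})\le Q(z_i)+o(1)$ and $\tau(W^{(i)})\le1-Q(z_i)+o(1)$. The
estimate of the entropy follows from~\eqref{eq:HP} and~\eqref{eq:HT}. The last claim
follows from the same normal approximation, because $\Pr(J<0)=0$ and
$\Pr(J>q+1)\le1/q$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Sketch}
The proof uses a Lyapunov function, as in~\cite{hau,pu}. The function is
\begin{equation*}
\psi(W):=L(W)^{-1/2},\qquad L(W):=\max\Bigl\{10,\log\frac1{h(W)}\Bigr\},
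\end{equation*}
with $\psi(W):=0$ if $h(W)=0$. If $W$ is not yet polarized, only about $\sqrt q$ of the
$W^{(i)}$ remain unpolarized. If $W$ is strongly polarized, $L$ is multiplied by about
$\Delta_i$, and the average of $\Delta_i^{-1/2}$ is of order $q^{-1/2}$; a negative moment
of this kind is also used in~\cite{wd}. Thus $\psi$ contracts by about $q^{-1/2}$ in both
regimes, and a single inequality controls the gap and the error probability together.

\subsection{Contraction}
\begin{proposition}\label{prop:drift}
There is an absolute constant $C_0\ge1$ such that, with
$\lambda_q:=C_0(\ln q)^{3/2}/\sqrt q$, any isotropic source satisfies
\begin{equation*}
\frac1q\sum_{i=0}^{q-1}\psi(W^{(i)})\le\lambda_q\psi(W).
\end{equation*}
\end{proposition}
\begin{IEEEproof}
If $h=0$, both sides vanish by~\eqref{eq:triv}. If $0<h\le q^{-10}$, Lemma~\ref{lem:deep}
gives
\begin{equation*}
\sum_i\psi(W^{(i)})\le4\psi(W)\sum_i(1+\Delta_i)^{-1/2}\le C\sqrt q\,\psi(W).
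\end{equation*}
If $h>q^{-10}$, then $\psi(W)=10^{-1/2}$. Put $w:=\sqrt{q\ln q}$. Lemma~\ref{lem:tail} and
$L\ge10$ give $L(W^{(i)})\ge c(1+\Delta_i/w)^2$. Hence
$\sum_i\psi(W^{(i)})\le C\sum_i(1+\Delta_i/w)^{-1}\le Cw\ln q$.
\end{IEEEproof}

By Lemma~\ref{lem:sym}, every $W_n$ is isotropic, so that
$\E[\psi(W_n)]\le10^{-1/2}\lambda_q^n$. The event $h(W_n)\ge2^{-D}$ implies
$\psi(W_n)\ge(10D)^{-1/2}$. By Markov's inequality, its probability is at most
$\sqrt D\lambda_q^n$. Theorem~\ref{thm:main} follows with
$\epsilon_q:=\log(C_0(\ln q)^{3/2})$.

\section{Scaling exponent}\label{sec:mu}
This section proves Theorem~\ref{thm:mu}. Note that
$((\kappa+o(1))/\sqrt q)^n=N^{-1/\mu}$ with $\mu=2+(4\ln\kappa+o(1))/\ln q$. For large $n$,
any factor which is subexponential in $n$ can be absorbed into the term $o(1)$.

\subsection{Upper bound}
Put $\phi_1:=\sqrt{H(1-H)}$ and $\phi_2:=1/\ln(1/h)$, with $\phi_2:=0$ if $h=0$. They
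satisfy $\phi_1\le\sqrt h\le\phi_2\le1/\ln2$.

\begin{lemma}\label{lem:phi}
For any isotropic source,
\begin{align}
q^{-1/2}\sum_i\phi_1(W^{(i)})&\le\kappa\phi_1(W)+o(1),\label{eq:phi1}\\
q^{-1/2}\sum_i\phi_2(W^{(i)})&\le Ch^{1/8}+o(1)\phi_2(W).\label{eq:phi2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Fix $a\ge1$. By Lemma~\ref{lem:tail}, the indices with $\Delta_i>a\sqrt q$ contribute at
most $C\e^{-ca^2}$ to the left-hand side of~\eqref{eq:phi1}. There are at most
$2a\sqrt q+1$ other indices. If $V\ge q^{-1/4}$, each has $\phi_1(W^{(i)})=g(z_i)+o(1)$ by
Lemma~\ref{lem:clt}. Since $g$ is unimodal and at most $1/2$, we have
$\sum_ig(z_i)\le\kappa\sqrt{qV}+1$. Moreover $\sqrt V\le\phi_1(W)+o(1)$ by
Lemma~\ref{lem:mom}. If $V<q^{-1/4}$, Chebyshev's inequality and
Proposition~\ref{prop:one} with $t=1$ give $h(W^{(i)})=o(1)$ whenever
$\Delta_i\ge q^{2/5}$. In this case the indices with $\Delta_i\le a\sqrt q$ contribute
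$o(1)$. As $a$ is arbitrary, \eqref{eq:phi1} follows.

If $h>q^{-10}$, Lemma~\ref{lem:tail} gives
\begin{equation*}
\sum_i\phi_2(W^{(i)})\le
C\sum_i\Bigl(\frac1{1+\Delta_i^2/\sigma^2}+\frac1{1+\Delta_i}\Bigr)\le C(\sigma+\ln q).
\end{equation*}
This implies~\eqref{eq:phi2}, since $\phi_2(W)\ge1/(10\ln q)$. If $h\le q^{-10}$,
Lemma~\ref{lem:deep} gives $\sum_i\phi_2(W^{(i)})\le C\phi_2(W)\ln q$, which again
implies~\eqref{eq:phi2}.
\end{IEEEproof}

Since $\phi_1\le\phi_2$, the right-hand side of~\eqref{eq:phi2} also bounds the left-hand
side of~\eqref{eq:phi1}. For $x\ge0$, one has
$\min\{x,Ch^{1/8}\}\le C\sqrt x\,h^{1/16}\le C\sqrt x\,\phi_2$. Also, the term $Ch^{1/8}$
in~\eqref{eq:phi2} is at most $\phi_2/4$ when $h$ is below an absolute constant, and is at
most a constant multiple of $\phi_1$ otherwise. Consequently, there are positive numbers
$\delta_q=o(1)$ and an absolute constant $C_2$ such that
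\begin{align*}
q^{-1/2}\sum_i\phi_1(W^{(i)})&\le\kappa\phi_1(W)+\delta_q\phi_2(W),\\
q^{-1/2}\sum_i\phi_2(W^{(i)})&\le C_2\phi_1(W)+\tfrac12\phi_2(W).
\end{align*}
Since $\kappa>1$, the function $\phi:=\phi_1+2\delta_q\phi_2$ satisfies
\begin{equation*}
\frac1q\sum_i\phi(W^{(i)})\le\frac{\kappa+2C_2\delta_q}{\sqrt q}\,\phi(W).
\end{equation*}
We have $\phi\le1$, and $h\ge N^{-2}$ implies $\phi\ge\delta_q/\ln N$. Therefore
\begin{equation*}
\Pr(h(W_n)\ge N^{-2})\le\frac{\ln N}{\delta_q}
\Bigl(\frac{\kappa+2C_2\delta_q}{\sqrt q}\Bigr)^n.
\end{equation*}
The upper bound follows from~\eqref{eq:gap} with $\theta=N^{-2}$.

\subsection{Lower bound}
Let $\omega(W):=\sqrt{V(W)}$ if $V(W)\ge q^{-1/4}$, and $\omega(W):=0$ otherwise. The next
lemma rests on the fact that the unpolarized $W^{(i)}$ have nearly the variance of erasure
channels.

\begin{lemma}\label{lem:low}
For any isotropic source, $\sum_i\omega(W^{(i)})\ge(\kappa-o(1))\sqrt q\,\omega(W)$.
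\end{lemma}
\begin{IEEEproof}
We may assume $V\ge q^{-1/4}$. Fix $a>0$ and consider $i$ with $|z_i|\le a$. Let $\iota'$
be the variable $\iota$ of the source $W^{(i)}$, and put $\eta:=(\ln q)^{-1/2}$. Counting
only the most probable symbol and using Lemma~\ref{lem:clt}, we obtain
\begin{equation*}
\Pr(\iota'\le\eta)\ge1-\Pe(W^{(i)})-q^{-\eta}\ge1-Q(z_i)-o(1).
\end{equation*}
Since $\E[\iota']=Q(z_i)+o(1)$, the Cauchy-Schwarz inequality gives
\begin{equation*}
(Q(z_i)-o(1))^2\le\E[\iota'\mathbb I\{\iota'>\eta\}]^2\le\E[\iota'^2]\,(Q(z_i)+o(1)).
\end{equation*}
Hence $\E[\iota'^2]\ge Q(z_i)-o(1)$ and $V(W^{(i)})\ge g(z_i)^2-o(1)$. The last quantity
exceeds $q^{-1/4}$ for large $q$, so that $\omega(W^{(i)})\ge g(z_i)-o(1)$. By
Lemma~\ref{lem:clt}, the $z_i$ form a grid of mesh $(qV)^{-1/2}=o(1)$ which extends beyond
$[-a,a]$. Thus the sum is at least $(\int_{-a}^ag(z)\,dz-o(1))\sqrt{qV}$, and $a$ is
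arbitrary.
\end{IEEEproof}

If $\omega>0$, Lemma~\ref{lem:mom} gives $h\ge c/q$. Hence $\omega\le Cqh$ for every
source, and Lemma~\ref{lem:low} yields
\begin{equation}\label{eq:Eh}
\E[h(W_n)]\ge\frac{c\,\omega(W)}q\Bigl(\frac{\kappa-o(1)}{\sqrt q}\Bigr)^n.
\end{equation}
Let $H_b$ be the entropy at the index $b\in\{0,\dotsc,q-1\}^n$. If $P(\mathcal A)\le1$,
then $\sum_{b\in\mathcal A}H_b\le3\sqrt N$ by~\eqref{eq:HP} and the Cauchy-Schwarz
inequality. It follows that
\begin{equation*}
N(1-H)-|\mathcal A|=\sum_{b\notin\mathcal A}(1-H_b)-\sum_{b\in\mathcal A}H_b
\ge N\E[h(W_n)]-6\sqrt N.
\end{equation*}
As $\kappa>1$, the right-hand side of~\eqref{eq:Eh} dominates $6/\sqrt N$ for large $n$.
This completes the proof of Theorem~\ref{thm:mu}.

\section{Explicit matrices for arbitrary sources}\label{sec:explicit}
Lemma~\ref{lem:sym} shows that a basic transform can enlarge the group $\Gamma(W)$. In this
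section, this is used to produce isotropy without random scalars.

\subsection{Enlarging the symmetry group}
Fix a primitive element $\alpha$ of $\F_q$. For a divisor $m$ of $q-1$, let $\Gamma_m$ be
the group generated by $\alpha^m$. Thus $\Gamma_{q-1}$ is trivial and
$\Gamma_1=\F_q^\times$. Let $m>1$, and let $r$ be the least prime factor of $m$. The $r$
roots of $x^r=\alpha^m$ are
\begin{equation*}
\beta_j:=\alpha^{m/r+j(q-1)/r}\in\Gamma_{m/r},\qquad0\le j<r.
\end{equation*}
Let $G_m$ be the $r\times r$ Vandermonde matrix whose $j$-th row is
$[1,\beta_j,\dotsc,\beta_j^{r-1}]$. Call $j$ exceptional if $\beta_j\in\Gamma_m$. This means
$1+j(q-1)/m\equiv0\pmod r$, so that at most one $j$ is exceptional.

\begin{lemma}\label{lem:vdm}
If $\Gamma_m\subseteq\Gamma(W)$ and $j$ is not exceptional, the basic transform by $G_m$
satisfies $\Gamma_{m/r}\subseteq\Gamma(W^{(j)})$.
\end{lemma}
\begin{IEEEproof}
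The monomial map $v\mapsto[v_1,\dotsc,v_{r-1},\alpha^mv_0]$ multiplies the $j$-th row of
$G_m$ by $\beta_j$. By Lemma~\ref{lem:sym}, $\Gamma(W^{(j)})$ contains $\beta_j$ and
$\Gamma_m$. They generate $\Gamma_{m/r}$, in which $\Gamma_m$ has prime index.
\end{IEEEproof}

An invertible linear map from $b$ inputs to $b$ ordered outputs is now defined by recursion
on $b$. Write $b=rb'+b''$ with $0\le b''<r$.
\begin{enumerate}
\item Output the first $b''$ inputs unchanged, and call them \emph{marked}. Stop if $b'=0$.
\item Split the other inputs into $b'$ consecutive groups of size $r$, and use each group as
the inputs of $G_m$.
\item For $j=0,\dotsc,r-1$ in turn, collect the $b'$ outputs with index $j$. If $j$ is not
exceptional, output them. If $j$ is exceptional, output the result of applying the map for
$b'$ inputs to them, keeping its marks.
\end{enumerate}
Let $S_m$ be the $q\times q$ kernel whose outputs are obtained from its inputs by this map
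with $b=q$.

\begin{lemma}\label{lem:S}
The kernel $S_m$ has at most $\sqrt q(1+\log_2q)$ marked outputs. If
$\Gamma_m\subseteq\Gamma(W)$, then $\Gamma_{m/r}\subseteq\Gamma(W^{(i)})$ for every
unmarked $i$.
\end{lemma}
\begin{IEEEproof}
The groups are independent. Hence the $b'$ outputs with index $j$, each paired with the
earlier outputs and the observations of its own group, are independent copies of the $j$-th
source produced by $G_m$. The other earlier outputs and observations are independent of
these copies. The second claim thus follows from Lemmas~\ref{lem:sym} and~\ref{lem:vdm} by
induction on $b$.

The number of marked outputs is at most the sum of the digits of $q$ in base $r$. If
$r\le\sqrt q$, this sum is at most $\sqrt q(1+\log_2q)$. If $r>\sqrt q$, it is at most
$1+(q-1)/r\le1+\sqrt q$, because $q\equiv1\pmod r$.
\end{IEEEproof}

\subsection{The matrix $K$}
Define $q^t\times q^t$ kernels $K_{m,t}$ by $K_{m,0}:=[1]$ and the following rule. Split the
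inputs into consecutive groups of size $q$. Transform each group by $S_m$ if $m>1$, and by
$\GRS$ if $m=1$. Then, for $i=0,\dotsc,q-1$ in turn, transform the $q^{t-1}$ outputs with
index $i$ by $K_{m_i,t-1}$. Here $m_i:=m/r$ if $m>1$ and $i$ is unmarked, and $m_i:=m$
otherwise.

Let $q=q_0^\nu$ be a large power of $q_0$, and put $T:=\lceil(\log_2q)^2\rceil+1$. The
matrix $K$ is $K_{q-1,T}$ written over $\F_{q_0}$, by expanding each input and output in the
basis $1,\alpha,\dotsc,\alpha^{\nu-1}$. Its size is $\ell=\nu q^T$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:explicit}]
For a $q_0$-ary source, define $\psi$ from $h$ by the formula of Section~\ref{sec:proof},
still with the logarithm to the base $q$. If $h$ grows by a factor of at most $q$, then
$\psi$ grows by a factor of at most 2. The basic transform by $K$ consists of three stages.

The first stage joins $\nu$ copies of $W$ into one $q$-ary source. It changes neither $H$
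nor $\psi$.

The second stage consists of $T$ basic transforms of size $q$. Each source $W'$ in it
carries a label $m$, initially $q-1$, and $\Gamma_m\subseteq\Gamma(W')$ holds by
Lemmas~\ref{lem:sym} and~\ref{lem:S}. Let $\Omega(m)$ be the number of prime factors of $m$,
counted with multiplicity. We claim that each step multiplies the average of
$q^{\Omega(m)}\psi(W')$ by at most $\lambda_q$. For $m=1$, this is
Proposition~\ref{prop:drift}. For $m>1$, the value of $\psi$ at most doubles
by~\eqref{eq:triv}, and $\Omega$ drops by one at each unmarked output. By Lemma~\ref{lem:S},
the factor is then at most
\begin{equation*}
2\Bigl(\frac{1+\log_2q}{\sqrt q}+\frac1q\Bigr)\le\lambda_q.
\end{equation*}

The third stage splits each $q$-ary symbol into its $\nu$ coordinates. By the chain rule,
$h$ grows by a factor of at most $\nu\le q$.

Since $\Omega(q-1)\le\log_2q$, we have $2q^{\Omega(q-1)}\le2^T$. Thus every $q_0$-ary source
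satisfies
\begin{equation}\label{eq:driftK}
\frac1\ell\sum_{i=0}^{\ell-1}\psi(W^{(i)})\le(2\lambda_q)^T\psi(W).
\end{equation}
Since $\ell\le q^{T+1}$ and $2\lambda_q=q^{-1/2+o(1)}$, one has
$(2\lambda_q)^T\le\ell^{-1/2+\epsilon}$ for large $\nu$. Markov's inequality completes the
proof as in Section~\ref{sec:proof}.
\end{IEEEproof}

\begin{remark}
The permutation $a\mapsto\alpha a$ of the columns multiplies the $i$-th row of $\GRS$ by
$\alpha^{-i}$. Hence $\alpha^i\in\Gamma(W^{(i)})$ for any source. If $q-1$ is a prime, all
but two of the $W^{(i)}$ are isotropic, and $\GRS$ itself can play the role of $S_{q-1}$.
The argument for the second stage then shows that Theorem~\ref{thm:main} holds for every
source without scrambling, with the bound multiplied by $q$.
\end{remark}

\section{Summary}\label{sec:sum}
The Reed-Solomon matrices attain, as $q\to\infty$, the optimal tradeoff between the
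exponents of the error probability and of the gap on all isotropic sources, and hence on all
sources and channels after scrambling. Their scaling exponent is
$2+(4\ln\kappa+o(1))/\ln q$ on all such sources with $V\ge q^{-1/4}$. Combined with
Vandermonde matrices, they give explicit kernels over any finite field which attain the same
tradeoff with no scrambling.

Two questions are not settled here. The first is whether $\GRS$ alone has the same behavior
on non-isotropic sources when $q-1$ is composite. The second is whether the kernels can be
processed efficiently. With exhaustive processing, the constant in the decoding complexity
$O(N\log N)$ is exponential in the kernel size, as it is in~\cite{fhmv,gry,wd}.

\appendices
\section{Proof of Lemma~\ref{lem:mom}}\label{app:mom}
Since there are $q$ symbols, $\Pr(\iota>1+s)\le q^{-s}$ for $s\ge0$. As $\iota\ge0$ and
$0\le H\le1$, both $\E|\xi|^3$ and $\E[|\xi|^3\e^{2|\xi|}]$ are bounded by an absolute
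constant. The same tail bound gives
\begin{equation*}
V-H(1-H)=\E[\iota(\iota-1)]\le\int_0^\infty(1+2s)q^{-s}\,ds=o(1).
\end{equation*}
Write $x_+:=\max\{x,0\}$. Since $\xi$ has mean zero, $\E|\xi|=2\E[\xi_+]$. On the one hand,
$\E[\xi_+]\le H$. On the other hand, $p\log(1/(qp))\le(1/q-p)/\ln q$ and~\eqref{eq:HT} give
\begin{equation*}
\E[\xi_+]\le1-H+\E[(\iota-1)_+]\le1-H+\frac\tau{\ln q}\le2\sqrt{1-H}.
\end{equation*}
Hence $\E|\xi|\le4\sqrt h$, and
$\E[\xi^2\e^{|\xi|}]\le(\E|\xi|)^{1/2}(\E[|\xi|^3\e^{2|\xi|}])^{1/2}\le Ch^{1/4}$.

\section{Construction in polynomial time}\label{app:con}
The method combines the degrading approximation of~\cite{tv} with a recursion for the
Bhattacharyya parameter, as in~\cite{gx}. In this appendix, $q$ is the size of the field of
the $\ell\times\ell$ kernel, and implied constants may depend on the kernel. Let $\Lambda$ be
the contraction factor in Proposition~\ref{prop:drift} or in~\eqref{eq:driftK}.

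Let $D_i$ be the Hamming distance from the $i$-th row to the span of the later rows. For an
erasure channel with parameter $x\to0$, the channel $W^{(i)}$ has erasure probability of
order $x^{D_i}$. The contraction of $\psi$ therefore implies
\begin{equation}\label{eq:D}
\frac1\ell\sum_iD_i^{-1/2}\le\Lambda.
\end{equation}
Let $Z(W):=\max_{d\ne0}\E\sum_x\sqrt{P(x\mid Y)P(x+d\mid Y)}$. We use the standard
inequalities
\begin{equation*}
\Pe\le qZ,\qquad Z\le q\sqrt{\Pe},\qquad Z(W^{(i)})\le q^\ell Z(W)^{D_i};
\end{equation*}
see~\cite[Secs.~IV and~VII]{mt}. By~\eqref{eq:HP}, one can choose $\theta=N^{-a}$, with a
constant $a\ge1$, such that $H\le2\theta$ implies $Z\le q^{-(\ell+1)n}$.

For every node of depth at most $n$, an estimate $\hat H\in[H,H+\theta]$ is computed as
follows. After each basic transform, merge the observations whose a posteriori distributions
lie in the same cell of a grid of mesh $\delta$. This leaves $O(\delta^{-q})$ observations
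and increases the entropy by $O(\sqrt\delta)$. The increases inherited by the $\ell$ children
of a node are nonnegative and sum to $\ell$ times the increase at that node. The total error
is thus $O(N\sqrt\delta)$, and $\delta=N^{-O(1)}$ suffices. For a fixed source, all the
probabilities are rational numbers of $O(N)$ bits, so that the time is polynomial.

Let $\mathcal A$ consist of those $(b_1,\dotsc,b_n)$ for which there is $t\le n$ such that
$\hat H\le2\theta$ at the node $(b_1,\dotsc,b_t)$ and $\prod_{s>t}D_{b_s}\ge N^\pi$.
Iterating the bound on $Z$ from that node gives, at each index in $\mathcal A$,
\begin{equation*}
\log\frac1Z\ge\bigl((\ell+1)n-\ell n\bigr)\prod_{s>t}D_{b_s}\ge nN^\pi.
\end{equation*}
Hence $P(\mathcal A)\le2^{-N^\pi}$ for large $n$.

Let $t^*$ be the first time at which $h(W_t)<\theta$. Theorem~\ref{thm:main} or
Theorem~\ref{thm:explicit} gives $\Pr(t^*\ge t)=O(\sqrt n\Lambda^t)$. By optional stopping,
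\begin{equation*}
\Pr\bigl(t^*\le n,\ H(W_{t^*})<\theta\bigr)\ge1-H(W)-\theta-O(\sqrt n\Lambda^n).
\end{equation*}
Given $t^*=t$, the probability of $\prod_{s=t+1}^nD_{B_s}<N^\pi$ is at most
$N^{\pi/2}\Lambda^{n-t}$ by~\eqref{eq:D} and Markov's inequality. Summing over $t$, the gap
of $\mathcal A$ is at most $\theta+O(n^{3/2}N^{\pi/2}\Lambda^n)$. This is at most $N^{-\rho}$
for large $n$, which completes the proof of Corollary~\ref{cor:codes}.

\begin{thebibliography}{99}
\bibitem{arikan} E.~Ar{\i}kan, ``Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.
\bibitem{ksu} S.~B. Korada, E.~{\c S}a{\c s}o{\u g}lu, and R.~Urbanke, ``Polar codes:
Characterization of exponent, bounds, and constructions,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010.
\bibitem{mt} R.~Mori and T.~Tanaka, ``Source and channel polarization over finite fields and
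Reed-Solomon matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014;
arXiv:1211.5264.
\bibitem{strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons
Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{altug} Y.~Altu{\u g} and A.~B. Wagner, ``Moderate deviations in channel coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{gx} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap
to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.
\bibitem{hau} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.
\bibitem{pu} H.~D. Pfister and R.~Urbanke, ``Near-optimal finite-length scaling for polar
codes over large alphabets,'' arXiv:1605.01997.
\bibitem{fhmv} A.~Fazeli, S.~H. Hassani, M.~Mondelli, and A.~Vardy, ``Binary linear codes
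with optimal scaling: Polar codes with large kernels,'' arXiv:1711.01339.
\bibitem{yfv} H.~Yao, A.~Fazeli, and A.~Vardy, ``Explicit polar codes with small scaling
exponent,'' arXiv:1901.08186.
\bibitem{gry} V.~Guruswami, A.~Riazanov, and M.~Ye, ``Ar{\i}kan meets Shannon: Polar codes
with near-optimal convergence to channel capacity,'' arXiv:1911.03858.
\bibitem{wd} H.-P. Wang and I.~Duursma, ``Polar codes' simplicity, random codes'
durability,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~3, 2021.
\bibitem{rm} ``Optimal finite-length scaling for Reed-Muller codes on the BEC,''
arXiv:2612.22719.
\bibitem{ms} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting
Codes}. North-Holland, 1977.
\bibitem{sta} E.~{\c S}a{\c s}o{\u g}lu, E.~Telatar, and E.~Ar{\i}kan, ``Polarization for
arbitrary discrete memoryless channels,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2009.
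\bibitem{chiu} M.-C. Chiu, ``Non-binary polar codes with channel symbol permutations,'' in
\emph{Proc. Int. Symp. Inf. Theory Appl.}, 2014.
\bibitem{kahraman} S.~Kahraman, ``Non binary polar codes with equidistant transform for
transmission over the AWGN channel,'' arXiv:1901.10471.
\bibitem{sf} N.~Shulman and M.~Feder, ``Random coding techniques for nonrandom codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, 1999.
\bibitem{ds} Y.~Dodis and A.~Smith, ``Correcting errors without leaking partial
information,'' in \emph{Proc. ACM Symp. Theory Comput.}, 2005.
\bibitem{th} T.~Tsurumaru and M.~Hayashi, ``Dual universality of hash functions and its
applications to quantum cryptography,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.
\bibitem{tv} I.~Tal and A.~Vardy, ``How to construct polar codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.
\end{thebibliography}
\end{document}
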